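\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the velocity asymptotics\\
for the $L$-branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In the $L$-branching Brownian motion, Brownian particles split in two
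at rate $1$ and are removed when they fall a distance $L$ behind the highest one.
Confirming a conjecture of Brunet, Derrida, Mueller and Munier \cite{bdmm},
Pain \cite{pain} proved that this system has a velocity $v_L$ and that
\[ v_L=\sqrt2-\frac{\pi^2}{2\sqrt2L^2}+o\Bigl(\frac1{L^2}\Bigr). \]
We give a short, self-contained proof of both statements, which also bounds the
error term by $O(L^{-9/4}\log L)$. The proof applies It\^o's formula to a few
explicit functions of the configuration. It needs no second moment computation
and no estimate on the extremal particles of branching Brownian motion.
\end{abstract}

\section{Introduction}

In a branching Brownian motion (BBM), particles perform independent standard
Brownian motions on $\R$, and each of them is replaced at rate $1$ by two
particles at its current position. Given $L>0$, one obtains the $L$-branching
Brownian motion ($L$-BBM) by adding a selection rule: a particle is killed as soon
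as it lies a distance $L$ below the highest living particle. Selection slows the
population down, and the problem is to find by how much when $L$ is large.
It was solved by Pain \cite{pain}. The purpose of this paper is to give a simpler
solution.

\subsection{Statement of the results}

A configuration is a finite nonempty family $\xi=(\xi_1,\dots,\xi_n)$ of real
numbers. We write $\P_\xi$ for the law of the $L$-BBM started from $\xi$, and $(0)$
for the configuration made of one particle at the origin. Initial particles at
distance $L$ or more from the highest one are killed at once. There is therefore
no loss in taking $\xi$ in the set $\cC_L$ of configurations of diameter less than
$L$. Let $X(t)=(X_1(t),\dots,X_{N_t}(t))\in\cC_L$ be the configuration of the
$L$-BBM at time $t$, taken right-continuous in $t$, and let
\[ m_t\coloneqq\max_{1\le j\le N_t}X_j(t). \]
The first result, Proposition 1.1 of \cite{pain}, defines the velocity.

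\begin{prop}\label{prop:existence}
Let $L>0$. There is a real number $v_L$ such that, for every initial
configuration $\xi$, we have $m_t/t\to v_L$ as $t\to\infty$, $\P_\xi$-almost surely.
\end{prop}

The main result is Theorem 1.2 of \cite{pain}, here with explicit error terms.
These come out of the proof, and we do not claim that they are optimal.

\begin{thm}\label{thm:main}
There is a constant $C$ such that, for all large $L$,
\[
-C\,\frac{\log L}{L^3}
\;\le\; v_L-\Bigl(\sqrt2-\frac{\pi^2}{2\sqrt2L^2}\Bigr)
\;\le\; C\,\frac{\log L}{L^{9/4}}.
\]
In particular, $v_L=\sqrt2-\pi^2/(2\sqrt2L^2)+o(L^{-2})$ as $L\to\infty$.
\end{thm}

\subsection{Motivations and earlier work}

Brunet and Derrida \cite{bd} predicted that a front of F-KPP type carried by $N$
particles is slowed down by an amount of order $(\log N)^{-2}$. This was proved by
B\'erard and Gou\'er\'e \cite{bg2010} for branching random walks in which the $N$
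highest particles are kept, and by Mueller, Mytnik and Quastel \cite{mmq} for the
F-KPP equation with noise. For selection of the $N$ highest particles, see also
Maillard \cite{maillard} on the fluctuations in the Brownian case, and Ding and Shi
\cite{dingshi} on branching L\'evy processes. The $L$-BBM comes from Brunet,
Derrida, Mueller and Munier \cite{bdmm}, who expected the same behavior under the
correspondence $\log N=\sqrt2L$.

The $L$-BBM has no branching property, and the monotone coupling used for
$N$-particle systems is not available. The only earlier proof of the asymptotics
of $v_L$ that we know of is that of Pain \cite{pain}. It compares the $L$-BBM,
between suitable stopping times, with several BBMs killed outside a strip. It
relies on the first and second moment estimates of Berestycki, Berestycki and
Schweinsberg \cite{bbs2013} for the number of particles that reach the top of a
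strip. To show that the stopping times are far apart, it also uses Bramson's
theorem \cite{bramson} and the localization of extremal paths by Arguin, Bovier
and Kistler \cite{abk}. None of these results is needed below.

\subsection{Proof overview and organization of the paper}

We record the successive times $\tau_n$ at which $m_t-\mu t$ has gone up by $h$ or
down by $a$, where $a+h\le L$. The main estimate, Proposition \ref{prop:exit}, says
that a downward step is unlikely, from any configuration, if $\mu$ is slightly
less than $\sqrt{2-\pi^2/a^2}$. It follows from a product supermartingale on which
selection has no effect. With $a=L-1$ and $h=1$, it gives the lower bound.

The main simplification is that the same estimate, at a smaller scale, does most
of the work for the upper bound. Take $a=h=L^{3/4}$, so that
$\sqrt2-\mu=O(h^{-2})$. Each step gains at least $h/2$ on average over the line of
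slope $\mu$. Since the velocity cannot exceed $\sqrt2$, the average duration of a
step must be at least of order $h^3$, which is much larger than $L^2$. During a
step, the whole population stays in a strip of width $L+2h$. This lowers the
growth rate of $\sum_j\e^{\mu X_j(t)}$ by about $\pi^2/(2L^2)$, up to a factor $L$
per step, and the steps are so long that this factor is negligible.

Several ingredients are borrowed. Cutting time according to the displacement of
the maximum, and recentering a sine-weighted sum at each cut, are ideas of
\cite{pain}. The sine martingale appears in \cite{bbs2013} and in Harris, Hesse
and Kyprianou \cite{hhk}. Product martingales go back to McKean \cite{mckean} and
Neveu \cite{neveu}. Comparison functions of the form $\e^{\mu x}\sin(\pi x/k)$ are
classical for the F-KPP equation \cite{aw,bd}, and B\'erard and Gou\'er\'e
\cite{bg2011} used them for killed branching random walks. Proposition
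\ref{prop:exit} is a crude relative of the survival estimates of \cite{bbs2011}.
Finally, as in \cite{pain}, we obtain the existence of $v_L$ by regeneration when
a single particle remains; see also Derrida and Shi \cite{ds}. The coupling and
iteration which reduce the population in these two papers are replaced here by
one Lyapunov function, used in the standard way \cite{mt}.

Section \ref{sec:tools} records the form of It\^o's formula that we use. Proposition
\ref{prop:existence} is proved in Section \ref{sec:existence}, and the two halves of
Theorem \ref{thm:main} in Sections \ref{sec:lower} and \ref{sec:upper}. The letter
$C$ stands for absolute constants.

\section{Some useful supermartingales}\label{sec:tools}

The $L$-BBM is a translation invariant strong Markov process. It is obtained by
deleting particles from a BBM, so it has finitely many branchings and killings in
any bounded time interval. The function $t\mapsto m_t$ is continuous, because the
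highest particle is never the one that is killed.

Let $\Psi(t,\xi)$ be symmetric in the coordinates of $\xi$ and smooth on
$\R_+\times\R^n$ for each $n$. We write $\Psi_t\coloneqq\Psi(t,X(t))$ and
\[
\cG\Psi(t,\xi)\coloneqq\partial_t\Psi(t,\xi)
+\sum_{j=1}^n\Bigl(\frac12\partial_{\xi_j}^2\Psi(t,\xi)
+\Psi\bigl(t,(\xi_1,\dots,\xi_n,\xi_j)\bigr)-\Psi(t,\xi)\Bigr).
\]
Thus $\cG$ is the space-time generator of the BBM without selection.

\begin{lem}\label{lem:ito}
Let $\sigma\le\infty$ be a stopping time and $g$ a bounded measurable function on
$\cC_L$, with $\cG\Psi(t,\xi)\le g(\xi)$ for all $t\ge0$ and $\xi\in\cC_L$.
Suppose that, up to and including time $\sigma$, the process $\Psi_t$ is
nonnegative and no killing increases it. Then
$\Psi_{t\wedge\sigma}-\int_0^{t\wedge\sigma}g(X(s))\diff s$ is a supermartingale.
\end{lem}

\begin{proof}
Apply It\^o's formula between jumps and compensate the branchings. This gives
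\[ \Psi_t=\Psi_0+M_t+\int_0^t\cG\Psi(s,X(s))\diff s+J_t, \]
where $M$ is a local martingale and $J_t$ is the sum of the jumps caused by
killings. The process in the statement is therefore a local martingale minus an
adapted nondecreasing process. On bounded time intervals it is bounded below by a
constant, so it is a supermartingale by Fatou's lemma.
\end{proof}

Except in Section \ref{sec:existence}, we take $g=0$. For every complex number $z$,
we have
\begin{equation}\label{eq:additive}
\cG\Bigl(\sum_j\e^{z\xi_j-(1+z^2/2)t}\Bigr)=0.
\end{equation}
With $z=\pm\sqrt2$, Lemma \ref{lem:ito} shows that
$\e^{-2t}\sum_j\cosh(\sqrt2X_j(t))$ is a nonnegative supermartingale. Its paths are
therefore almost surely bounded, and so
\begin{equation}\label{eq:rough}
\sup_{t\ge0}\,\bigl(|m_t|-\sqrt2\,t\bigr)<\infty\qquad\text{almost surely.}
\end{equation}

\section{Existence of the velocity}\label{sec:existence}

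In this section $L>0$ is fixed. We first show that the population comes back to a
single particle in finite mean time.

\begin{prop}\label{prop:return}
The time $T\coloneqq\inf\{t\ge1:N_t=1\}$ satisfies $\E_\xi[T]<\infty$ for all
$\xi\in\cC_L$.
\end{prop}

\begin{proof}
For $\xi=(\xi_1,\dots,\xi_n)\in\cC_L$, set
\[
S_\lambda\coloneqq\sum_j\e^{\lambda\xi_j}
\qquad\text{and}\qquad
V\coloneqq2\log S_2-\log S_4\ge0.
\]
Killings do not increase $V$. Indeed, let $x$ be the lowest position and $n\ge2$.
Since $S_4\ge\e^{2x}S_2$, removing $x$ changes $V$ by
\[
2\log\Bigl(1-\frac{\e^{2x}}{S_2}\Bigr)-\log\Bigl(1-\frac{\e^{4x}}{S_4}\Bigr)
\le\log\Bigl(1-\frac{\e^{2x}}{S_2}\Bigr)\le0.
\]
Next, with $p_j\coloneqq\e^{\lambda\xi_j}/S_\lambda$, we have
\[
\cG\log S_\lambda=\frac{\lambda^2}2\Bigl(1-\sum_jp_j^2\Bigr)+\sum_j\log(1+p_j).
\]
As $p-p^2\le\log(1+p)\le p$, this lies between
$(1+\lambda^2/2)(1-\sum_jp_j^2)$ and $1+\lambda^2/2$. For $\lambda=4$ we have
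$\sum_jp_j^2\le\max_jp_j\le\min(1,\e^{4L}/n)$. Hence, with $n_0\coloneqq5\e^{4L}$,
\[
\cG V\le-3+9\min(1,\e^{4L}/n)\le-1+7\cdot\1_{\{n\le n_0\}}.
\]
Lemma \ref{lem:ito} with $\sigma=T$ and monotone convergence now give
\begin{equation}\label{eq:foster}
\E_\xi[T]\le V(\xi)+7\int_0^\infty\P_\xi(s<T,\ N_s\le n_0)\diff s.
\end{equation}

It remains to bound the integral. Start from at most $n_0$ particles and mark a
highest one. Consider the following event for the underlying BBM on the time
interval $[0,1]$: there is no branching, the displacement of the marked particle
stays above $-L/2$ and ends above $2L$, and all other displacements stay below
$L/2$. Its probability is at least some $c>0$ depending only on $L$. On this
event, the marked particle is the only survivor at time $1$. By the Markov
property,
\[
c\int_0^\infty\P_\xi(s<T,\ N_s\le n_0)\diff s
\le\int_0^\infty\P_\xi(s<T\le s+1)\diff s\le1,
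\]
and \eqref{eq:foster} yields $\E_\xi[T]\le V(\xi)+7/c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Let $T_1\coloneqq T$ and $T_{n+1}\coloneqq\inf\{t\ge T_n+1:N_t=1\}$. By Proposition
\ref{prop:return} and the strong Markov property, these times are finite, and the
paths $(m_{T_n+s}-m_{T_n})_{0\le s\le T_{n+1}-T_n}$, $n\ge1$, are independent copies
of $(m_s)_{0\le s\le T}$ under $\P_{(0)}$. In particular,
$T_n/n\to\theta\coloneqq\E_{(0)}[T]\in[1,\infty)$ almost surely, and the variables
\[ \zeta_n\coloneqq\max_{T_n\le t\le T_{n+1}}|m_t-m_{T_n}| \]
are i.i.d. By \eqref{eq:rough} and $2\sqrt2<3$, almost surely $\zeta_n\le3\theta n$
for all large $n$. The second Borel--Cantelli lemma then forces
$\sum_n\P_\xi(\zeta_1>3\theta n)<\infty$, that is, $\zeta_1$ is integrable. By the law
of large numbers, $m_{T_n}/n\to\E_{(0)}[m_T]$ and $\zeta_n/n\to0$ almost surely.
Therefore $m_t/t\to v_L\coloneqq\E_{(0)}[m_T]/\theta$.
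\end{proof}

Note that $v_L\le\sqrt2$, by \eqref{eq:rough}.

\section{Lower bound for \texorpdfstring{$v_L$}{vL}}\label{sec:lower}

The estimates of this section will be used twice, so we state them with
parameters. Let $k\ge3$, let $a,h>0$ satisfy $a+h\le L$, and set
\begin{equation}\label{eq:parameters}
\mu\coloneqq\sqrt{2-\frac{\pi^2}{k^2}-\frac2{k^3}},\qquad
\eta\coloneqq2k^3\e^{(k-a)/2},\qquad
d\coloneqq h-(a+h)\eta.
\end{equation}

\subsection{Proof of the lower bound}

Let $Y_t\coloneqq m_t-\mu t$. Define $\tau_0\coloneqq0$ and, as long as $\tau_n$ is
finite,
\[ \tau_{n+1}\coloneqq\inf\{t\ge\tau_n:Y_t-Y_{\tau_n}\notin(-a,h)\}. \]
Since $Y$ is continuous, each completed step $Y_{\tau_{n+1}}-Y_{\tau_n}$ equals $h$
or $-a$. The following bound is proved in Subsection \ref{sub:exit}.

\begin{prop}\label{prop:exit}
For all $\xi\in\cC_L$, we have
$\P_\xi(\tau_1<\infty,\ Y_{\tau_1}-Y_0=-a)\le\eta$.
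\end{prop}

\begin{cor}\label{cor:steps}
If $d>0$, then $v_L\ge\mu$. If moreover $v_L\ne\mu$, then almost surely the times
$\tau_n$ are finite, tend to infinity, and satisfy
\[ \limsup_{n\to\infty}\frac n{\tau_n}\le\frac{v_L-\mu}d. \]
\end{cor}

\begin{proof}
We may assume that $v_L\ne\mu$. Then $|Y_t|\to\infty$, so every $\tau_n$ is finite,
and $\tau_n\to\infty$ by continuity of $Y$. By Proposition \ref{prop:exit} and the
strong Markov property, each step has conditional mean at least $d$ given the
past. The law of large numbers for bounded martingale differences gives
$\liminf_nY_{\tau_n}/n\ge d>0$. Since $Y_{\tau_n}/\tau_n\to v_L-\mu$, both
inequalities follow.
\end{proof}

To prove the lower bound in Theorem \ref{thm:main}, take $L$ large and
\[ h=1,\qquad a=L-1,\qquad k=L-1-10\log L. \]
Then $\eta\le2L^{-2}$ and $d\ge1-2/L>0$. Corollary \ref{cor:steps} gives
\[
v_L\ge\mu\ge\sqrt2-\frac{\pi^2}{2\sqrt2k^2}-\frac C{k^3}
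\ge\sqrt2-\frac{\pi^2}{2\sqrt2L^2}-C\,\frac{\log L}{L^3}.
\]

\subsection{Proof of Proposition \ref{prop:exit}}\label{sub:exit}

We need an explicit comparison function for the F-KPP traveling wave equation.

\begin{lem}\label{lem:q}
There is a smooth function $q\colon\R\to[0,1]$ such that $q=1$ on $(-\infty,0]$,
$q(a)\le\eta$, and
\[ \tfrac12q''-\mu q'+q^2-q\le0\quad\text{on }\R. \]
\end{lem}

\begin{proof}
Let $\delta\coloneqq k^{-3}$ and $w(x)\coloneqq\e^{\mu x}\sin(\pi x/k)$. By the choice
of $\mu$, we have $\frac12w''-\mu w'=-(1-\delta)w$. Let $x_0\in(0,k)$ be the point
where $w$ attains its maximum over $[0,k]$. Define a continuous function
$u\colon\R\to[0,1]$ by
\[
u(x)\coloneqq
\begin{cases}
0&\text{if }x\le0,\\[2pt]
\delta\,w(x)/w(x_0)&\text{if }0\le x\le x_0,\\[4pt]
\dfrac{\delta\,\e^{(x-x_0)/2}}{1-\delta+\delta\,\e^{(x-x_0)/2}}&\text{if }x\ge x_0.
\end{cases}
\]
Since $x_0<k$, we have $1-u(x)\le k^3\e^{(k-x)/2}$ for all $x$. We claim that, in the
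sense of distributions,
\begin{equation}\label{eq:subsolution}
\tfrac12u''-\mu u'+u-u^2\ge0.
\end{equation}
On $(-\infty,0)$ the left-hand side vanishes, and on $(0,x_0)$ it equals
$u(\delta-u)\ge0$. On $(x_0,\infty)$ we have $u'=u(1-u)/2$, so it equals
\[
u(1-u)\Bigl(\frac{1-2u}8-\frac\mu2+1\Bigr)
\ge u(1-u)\Bigl(\frac78-\frac{\sqrt2}2\Bigr)\ge0.
\]
At both $0$ and $x_0$, the derivative $u'$ jumps from $0$ to a positive value, so the
two atoms of $u''$ are positive. This proves \eqref{eq:subsolution}.

Let $\varphi$ be a smooth probability density supported in $[0,1]$. By Jensen's
inequality, $(u*\varphi)^2\le u^2*\varphi$, so the smooth function $u*\varphi$ also
satisfies \eqref{eq:subsolution}. Then $q\coloneqq1-u*\varphi$ satisfies the required
differential inequality and equals $1$ on $(-\infty,0]$. Finally,
$q(a)\le k^3\e^{(k-a+1)/2}\le\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exit}]
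By translation, we may assume that $m_0=0$. Consider the function
$Q(t,\xi)\coloneqq\prod_jq(y_j)$, where $y_j\coloneqq\xi_j-\mu t+a$. By Lemma
\ref{lem:q},
\[
\cG Q=\sum_j\bigl(\tfrac12q''-\mu q'+q^2-q\bigr)(y_j)\prod_{l\ne j}q(y_l)\le0.
\]
A particle killed at a time $t\le\tau_1$ has $y_j=Y_t-L+a\le h-L+a\le0$. Its factor
equals $1$, so its removal does not change $Q_t$. By Lemma \ref{lem:ito},
$Q_{t\wedge\tau_1}$ is a nonnegative supermartingale. If $\tau_1<\infty$ and
$Y_{\tau_1}=-a$, then all the $y_j$ are nonpositive at time $\tau_1$, so
$Q_{\tau_1}=1$. This event therefore has probability at most $Q_0\le q(a)\le\eta$.
\end{proof}

\section{Upper bound for \texorpdfstring{$v_L$}{vL}}\label{sec:upper}

We keep the notation of Section \ref{sec:lower}, now with $L$ large and
\[ a=h=L^{3/4},\qquad k=h/2. \]
Then $a+h\le L$ and $\eta\le1/4$, so that $d\ge h/2$. Moreover,
$\sqrt2-\mu\sim\sqrt2\pi^2h^{-2}$ as $L\to\infty$. This is much larger than $L^{-2}$,
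so the lower bound already proved shows that $v_L>\mu$. We apply Corollary
\ref{cor:steps} and use $v_L\le\sqrt2$: almost surely, the times $\tau_n$ are finite,
tend to infinity, and satisfy
\begin{equation}\label{eq:slow}
\limsup_{n\to\infty}\frac n{\tau_n}\le\frac{2(\sqrt2-\mu)}h\le\frac C{h^3}.
\end{equation}

\subsection{Proof of the upper bound}

Set
\[
K\coloneqq L+4h,\qquad
\rho\coloneqq1+\frac{\mu^2}2-\frac{\pi^2}{2K^2},\qquad
W_t\coloneqq\sum_j\e^{\mu X_j(t)-\rho t}.
\]
The next proposition, proved in Subsection \ref{sub:growth}, bounds the growth of
$W$ over one step.

\begin{prop}\label{prop:growth}
For $L$ large enough and all $\xi\in\cC_L$, we have $\E_\xi[W_{\tau_1}]\le L\,W_0$.
\end{prop}

By this proposition and the strong Markov property, $(L^{-n}W_{\tau_n})_{n\ge0}$ is a
nonnegative supermartingale, so it is almost surely bounded. Keeping only the
term of the highest particle, we get
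\[
\sup_{n\ge0}\,\bigl(\mu\,m_{\tau_n}-\rho\,\tau_n-n\log L\bigr)<\infty
\qquad\text{almost surely.}
\]
Divide by $\mu\tau_n$, let $n\to\infty$ and use \eqref{eq:slow}. This gives
\[
v_L\le\frac\rho\mu+C\,\frac{\log L}{h^3}
=\sqrt2+\frac{(\sqrt2-\mu)^2}{2\mu}-\frac{\pi^2}{2\mu K^2}+C\,\frac{\log L}{h^3}.
\]
Since $0\le\sqrt2-\mu\le Ch^{-2}$ and $K^{-2}\ge L^{-2}-8hL^{-3}$, we conclude that
\[
v_L\le\sqrt2-\frac{\pi^2}{2\sqrt2L^2}
+C\Bigl(\frac1{h^4}+\frac h{L^3}+\frac{\log L}{h^3}\Bigr).
\]
With $h=L^{3/4}$, this is the upper bound in Theorem \ref{thm:main}.

\subsection{Proof of Proposition \ref{prop:growth}}\label{sub:growth}

We compare $W_t$ with a sum weighted by a cosine, whose zeros lie a distance $h$
outside the strip that contains the particles.

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Translating $\xi$ multiplies both sides by the same factor, so we may assume that
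$m_0=0$. Let
\[
Z(t,\xi)\coloneqq\sum_j\e^{\mu\xi_j-\rho t}
\cos\Bigl(\frac\pi K\Bigl(\xi_j-\mu t+\frac L2\Bigr)\Bigr).
\]
Take $z=\mu+\mathrm{i}\pi/K$ in \eqref{eq:additive}, multiply by
$\e^{\mathrm{i}\pi L/(2K)}$ and take real parts. This shows that $\cG Z=0$.

For $t\le\tau_1$ we have $|Y_t|\le h$. Hence the position $x$ of any particle which is
alive or is being killed at time $t$ satisfies $-L-h\le x-\mu t\le h$, that is,
$|x-\mu t+L/2|\le K/2-h$. The corresponding cosine is at least
\[ \sin\Bigl(\frac{\pi h}K\Bigr)\ge\frac{2h}K\ge\frac1L. \]
Thus, up to time $\tau_1$, killings decrease $Z_t$, and $W_t/L\le Z_t\le W_t$. By
Lemma \ref{lem:ito}, $Z_{t\wedge\tau_1}$ is a nonnegative supermartingale, and
Fatou's lemma gives
\[ \E_\xi[W_{\tau_1}]\le L\,\E_\xi[Z_{\tau_1}]\le L\,Z_0\le L\,W_0.\qedhere \]
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{abk}
L.-P. Arguin, A. Bovier and N. Kistler.
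Genealogy of extremal particles of branching Brownian motion.
\emph{Comm. Pure Appl. Math.}, 64:1647--1676, 2011.

\bibitem{aw}
D. G. Aronson and H. F. Weinberger.
Multidimensional nonlinear diffusion arising in population genetics.
\emph{Adv. Math.}, 30:33--76, 1978.

\bibitem{bg2010}
J. B\'erard and J.-B. Gou\'er\'e.
Brunet--Derrida behavior of branching-selection particle systems on the line.
\emph{Comm. Math. Phys.}, 298:323--342, 2010.

\bibitem{bg2011}
J. B\'erard and J.-B. Gou\'er\'e.
Survival probability of the branching random walk killed below a linear boundary.
\emph{Electron. J. Probab.}, 16:396--418, 2011.

\bibitem{bbs2011}
J. Berestycki, N. Berestycki and J. Schweinsberg.
Survival of near-critical branching Brownian motion.
\emph{J. Stat. Phys.}, 143:833--854, 2011.

\bibitem{bbs2013}
J. Berestycki, N. Berestycki and J. Schweinsberg.
The genealogy of branching Brownian motion with absorption.
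\emph{Ann. Probab.}, 41:527--618, 2013.

\bibitem{bramson}
M. Bramson.
Convergence of solutions of the Kolmogorov equation to travelling waves.
\emph{Mem. Amer. Math. Soc.}, 44(285), 1983.

\bibitem{bd}
\'E. Brunet and B. Derrida.
Shift in the velocity of a front due to a cutoff.
\emph{Phys. Rev. E}, 56:2597--2604, 1997.

\bibitem{bdmm}
\'E. Brunet, B. Derrida, A. H. Mueller and S. Munier.
Phenomenological theory giving the full statistics of the position of fluctuating
pulled fronts.
\emph{Phys. Rev. E}, 73:056126, 2006.

\bibitem{ds}
B. Derrida and Z. Shi.
Large deviations for the branching Brownian motion in presence of selection or
coalescence.
\emph{J. Stat. Phys.}, 163:1285--1311, 2016.

\bibitem{dingshi}
R. Ding and Q. Shi.
Branching L\'evy processes with selection.
arXiv:2612.46562, 2026.

\bibitem{hhk}
S. C. Harris, M. Hesse and A. E. Kyprianou.
Branching Brownian motion in a strip: survival near criticality.
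\emph{Ann. Probab.}, 44:235--275, 2016.

\bibitem{maillard}
P. Maillard.
Speed and fluctuations of $N$-particle branching Brownian motion with spatial
selection.
\emph{Probab. Theory Related Fields}, 166:1061--1173, 2016.

\bibitem{mckean}
H. P. McKean.
Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov.
\emph{Comm. Pure Appl. Math.}, 28:323--331, 1975.

\bibitem{mt}
S. P. Meyn and R. L. Tweedie.
Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time
processes.
\emph{Adv. in Appl. Probab.}, 25:518--548, 1993.

\bibitem{mmq}
C. Mueller, L. Mytnik and J. Quastel.
Effect of noise on front propagation in reaction-diffusion equations of KPP type.
\emph{Invent. Math.}, 184:405--453, 2011.

\bibitem{neveu}
J. Neveu.
Multiplicative martingales for spatial branching processes.
In \emph{Seminar on Stochastic Processes, 1987}, pages 223--242. Birkh\"auser, 1988.

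\bibitem{pain}
M. Pain.
Velocity of the $L$-branching Brownian motion.
\emph{Electron. J. Probab.}, 21, 2016. arXiv:1510.02683.

\end{thebibliography}

\end{document}
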